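\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sobolev metrics on curves at the critical orders]{Geodesic completeness and vanishing distance at the critical orders for Sobolev metrics on immersed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B20, 58D10, 35G55, 35A01}
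\keywords{immersed curves, fractional Sobolev metrics, geodesic completeness, vanishing geodesic distance, shape space}

\begin{abstract}
We study the reparametrization-invariant Sobolev metric of order $q\ge0$ on closed immersed curves in $\R^d$, $d\geq2$. We prove that the metric of critical order $3/2$ is geodesically complete, on smooth curves and on $H^r$-curves for every $r>3/2$. Hence geodesic completeness holds exactly when $q\ge 3/2$. We also prove that for $q\le1/2$ the geodesic distance vanishes identically on each connected component, and so also on shape space. These results answer questions of Bauer, Heslin and Maor. Finally, we show that their description of the metric completion for $q>3/2$ fails at $q=3/2$: a generic point of the completion is not an $H^{3/2}$-curve when parametrized by arc length.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

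\subsection*{Background and motivation}
Let $G^q$ be the reparametrization-invariant Sobolev metric of order $q$ on the space $\Imm(\cir,\R^d)$ of smooth closed immersed curves. Throughout, $d\ge2$. Such metrics are used to compare shapes and to define gradient flows, and orders at or just above $3/2$ arise in geometric knot theory \cite{RS,DRS}. Two basic questions are whether the geodesic distance separates curves and whether geodesics exist for all time.

Michor and Mumford \cite{MM} discovered that the distance vanishes for $q=0$. Geodesic completeness for integer $q\ge2$ is due to Bruveris, Michor and Mumford \cite{BMM} and Bruveris \cite{Br15}. Bauer, Bruveris and Kolev \cite{BBK} proved local well-posedness of the geodesic equation for real $q\ge1$, on curves of class $H^r$ with $r\ge2q$. Bauer, Heslin and Maor \cite{BHM} then located both thresholds. They proved that $G^q$ is geodesically complete for $q>3/2$ and incomplete for $q<3/2$. They also proved that the distance separates parametrized curves exactly when $q>1/2$.

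Two of the problems posed in \cite{BHM} concern these thresholds. One is geodesic completeness at $q=3/2$. The other is the extent of the degeneracy for $0<q\le1/2$: the curves shown there to be at distance zero are reparametrizations of each other, so they define the same shape. We solve both problems.

\subsection*{Main results}
Write $\I^r(\cir,\R^d)$ for the space of immersions of class $H^r$, which is defined for $r>3/2$.

\begin{theorem*}[Geodesic completeness]
The metric $G^{3/2}$ is geodesically complete on $\Imm(\cir,\R^d)$, and on $\I^r(\cir,\R^d)$ for every $r>3/2$. Consequently, $G^q$ is geodesically complete if and only if $q\ge3/2$.
\end{theorem*}

The cases $q\ne3/2$ of the last sentence are \cite[Theorem 4.1]{BHM}. Theorem~\ref{thm:main} below is more general. It treats elliptic Fourier multiplier metrics of order $3/2$ with length-dependent symbols, including the scale-invariant ones. For all of them, a geodesic can break down only if the length of the curve degenerates. The theorem includes the local theory for all $r>3/2$.

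\begin{theorem*}[Geodesic distance]
If $0\le q\le1/2$, the geodesic distance of $G^q$ is identically zero on each connected component of $\Imm(\cir,\R^d)$ and of the shape space $\Imm(\cir,\R^d)/\Diff(\cir)$. If $q>1/2$, it separates points on both spaces.
\end{theorem*}

The new part is the first sentence; the second follows from a lower bound in \cite{BHM}. See Theorem~\ref{thm:dist}. We use zigzag curves, as in \cite{MM}, and create their teeth with bump functions of small $H^{1/2}$-norm, as is done for diffeomorphisms in \cite{BBHM}.

For $q>3/2$, the proof of completeness in \cite{BHM} bounds the geometry of a curve on metric balls, and it identifies the metric completion as $\I^q$. At $q=3/2$ one might expect a completion made of curves whose arc-length parametrization lies in $H^{3/2}$. This is the regularity of Weil--Petersson curves \cite{Bi}. That expectation is false.

\begin{theorem*}[Metric completion]
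The $H^{3/2}$-norm of the constant-speed parametrization is unbounded on every $G^{3/2}$-metric ball. It is infinite on a residual subset of the metric completion.
\end{theorem*}

Our proof of geodesic completeness therefore uses the geodesic equation itself. We show that an $H^r$-type norm $X$ of the solution satisfies $X'\lesssim(1+\|D_sc_t\|_\infty^2)X$. Conservation of energy and the inequality of Brezis and Gallouet \cite{BG} then give $X'\lesssim X\log(2+X)$. This way of closing a borderline estimate goes back to \cite{BG}. The main difficulty here is that the energy gives no control on derivatives of the unit tangent, so these derivatives must enter the estimate linearly.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
order $q$ & $(0,\frac12]$ & $(\frac12,\frac32)$ & $\frac32$ & $>\frac32$\\ \hline
distance on shape space & \textbf{zero} & metric & metric & metric\\
geodesically complete & no & no & \textbf{yes} & yes\\
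completion consists of $H^q$-curves & & & \textbf{no} & yes
\end{tabular}
\medskip
\caption{Properties of $G^q$. The entries in bold are new.}
\end{table}

\subsection*{Comparison with diffeomorphism groups}
On $\Diff(\cir)$, the distance vanishes exactly for $q\le1/2$ \cite{BBHM}. Global existence at order $3/2$ was proved by Preston and Washabaugh \cite{PW} for the Weil--Petersson metric. Bauer, Kolev and Preston \cite{BKP} extended this to symbols with a classical expansion. Those proofs bound the derivative of the velocity pointwise, using identities for the Hilbert transform. For curves, the velocity is coupled to the unit tangent, and we replace the pointwise bound by the logarithmic one above. We write the metric as a double integral, a form that is also used for metrics on knots \cite{RS,DRS}.

\subsection*{Future directions}
We do not decide whether any two curves in a component are joined by a minimizing $G^{3/2}$-geodesic, as they are for $q>3/2$ in $\I^q$ \cite{BHM}. Nor do we describe the metric completion at $q=3/2$ intrinsically. For a different completion problem, concerning open curves, see \cite{GM}.

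\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:dist} treats the geodesic distance, and Section~\ref{sec:compl} treats geodesic completeness and the metric completion. The auxiliary lemmas of Section~\ref{sec:prelim} are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional Sobolev spaces}
Let $\cir=\R/\Z$ and $\delta_yf(\theta)=f(\theta+y)-f(\theta)$. Integrals in $y$ are over $|y|\le\frac12$ unless stated otherwise. For $0<\alpha<1$ put
\[
[f]_\alpha^2=\int\frac{\|\delta_yf\|_{L^2}^2}{|y|^{1+2\alpha}}\,dy\simeq\sum_{n\in\Z}|n|^{2\alpha}|\hat f(n)|^2 .
\]
This seminorm changes by a bounded factor under a bi-Lipschitz change of variable, and
\begin{equation}\label{eq:leibniz}
[fg]_\alpha\le\|f\|_\infty[g]_\alpha+\|g\|_\infty[f]_\alpha .
\end{equation}
The letter $\sigma$ always denotes a number in $(\frac12,1)$. We define conjugate exponents by
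\[
\frac1p=\frac32-\sigma,\qquad\frac1{p'}=\sigma-\frac12 .
\]
We use the following standard facts. There are embeddings $H^\sigma\subset C^0$ and $H^{1-\sigma}\subset L^{p'}$. The space $H^\sigma$ is an algebra on which smooth functions act smoothly. Multiplication $H^\sigma\times H^{1-\sigma}\to H^{1-\sigma}$ is bounded. By the chain rule, composition with a diffeomorphism of class $H^{1+\sigma}$ is therefore an automorphism of both $H^{1+\sigma}$ and $H^{2-\sigma}$.

\begin{lemma}\label{lem:sob}
The following hold, with constants depending only on $\sigma$.
\begin{enumerate}
\item[(i)] $\displaystyle\int\big\||\delta_yf|\,|\delta_yg|\big\|_{L^1}\frac{dy}{y^2}\le[f]_\sigma[g]_{1-\sigma}$.
\item[(ii)] $\displaystyle\int\big\||\delta_yf|\,|\delta_yg|\big\|_{L^p}\frac{dy}{y^2}\lesssim[f]_{1/2}[g]_\sigma$.
\item[(iii)] If $\hat f(0)=0$, then $\|f\|_\infty^2\lesssim(1+[f]_{1/2}^2)\log(2+[f]_\sigma)$.
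\item[(iv)] For every $\eps>0$ there are even functions $\chi\in C_c^\infty((-\eps,\eps),[0,1])$, equal to $1$ near $0$, with arbitrarily small $H^{1/2}(\R)$-norm.
\end{enumerate}
\end{lemma}

Part (iii) is the Brezis--Gallouet inequality. The next lemma is the no-loss-no-gain principle of \cite{EM,Br17}, in a form that allows a non-integer gain.

\begin{lemma}\label{lem:noloss}
Let $O\subset H^r(\cir,\R^m)$ be open and invariant under rotations of $\cir$. Let $\Phi:O\to H^r(\cir,\R^{m'})$ be smooth and commute with these rotations. Then, for every real $r'>r$, $\Phi$ maps $O\cap H^{r'}$ smoothly into $H^{r'}$.
\end{lemma}

\subsection{Invariant metrics on immersed curves}
For $r>\frac32$, let $\I^r$ be the open subset of $H^r(\cir,\R^d)$ on which $c_\theta$ vanishes nowhere. Let $\I^\infty=\Imm=\Imm(\cir,\R^d)$. For $c\in\I^r$ of length $l=l_c$ we write
\[
ds=|c_\theta|\,d\theta,\quad D_s=\frac{\partial_\theta}{|c_\theta|},\quad v=D_sc,\quad\rho=\frac{|c_\theta|}{l},\quad\psi_c(\theta)=\int_0^\theta\rho .
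\]
The curve $c\circ\psi_c^{-1}$ has constant speed. If $d_c$ denotes distance along the curve, we set
\begin{equation}\label{eq:intrinsic}
[f]_{\alpha,c}^2:=[f\circ\psi_c^{-1}]_\alpha^2=l^{2\alpha-1}\iint\frac{|f(\theta)-f(\theta')|^2}{d_c(\theta,\theta')^{1+2\alpha}}\,ds\,ds'.
\end{equation}
A positive symbol $a(l,n)$, even in $n$, defines a reparametrization-invariant metric
\[
G_c(h,k)=\sum_{n\in\Z}a(l_c,n)\Big\langle\widehat{h\circ\psi_c^{-1}}(n),\widehat{k\circ\psi_c^{-1}}(n)\Big\rangle .
\]
The metric $G^q$ of \cite{BHM} has the symbol $a(l,n)=l\,(1+|n/l|^{2q})$. With absolute constants,
\begin{equation}\label{eq:norms}
\|h\|_{G^{1/2}_c}^2\simeq\|h\|_{L^2(ds)}^2+[h]_{1/2,c}^2,\qquad\|h\|_{G^{3/2}_c}^2\simeq\|h\|_{L^2(ds)}^2+[D_sh]_{1/2,c}^2,
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:interp}
[h]_{1/2,c}^2\lesssim\|h\|_{L^2(ds)}\|D_sh\|_{L^2(ds)} .
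\end{equation}
The geodesic distance $\dist_G$ is the infimum of the lengths of piecewise smooth paths. Let $\Diff(\cir)$ be the group of smooth orientation-preserving diffeomorphisms. The distance on the shape space $B_i=\Imm/\Diff(\cir)$ is $\inf_\varphi\dist_G(c_0,c_1\circ\varphi)$.

We say that $G$ has \emph{order $3/2$} if $a$ extends to a smooth function on $(0,\infty)\times\R$, even in the second variable, such that locally uniformly in $l$
\[
a(l,\xi)\gtrsim(1+|\xi|)^3,\qquad|\partial_l^i\partial_\xi^ja(l,\xi)|\lesssim_{i,j}(1+|\xi|)^{3-j}\quad(i,j\ge0).
\]
The metric $G^{3/2}$ has order $3/2$, because its symbol can be smoothed on $|\xi|<1$ without changing its values at the integers. Other examples are the scale-invariant metric with symbol $l^{-2}(1+|n|^3)$ and the metric defined by $(1-D_s^2)^{3/2}$.

\begin{lemma}\label{lem:kernel}
Let $G$ have order $3/2$. There is a smooth function $\kappa$ on $(0,\infty)\times(\R\setminus\Z)$ with
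\[
|\partial_l^i\partial_y^j\kappa(l,y)|\lesssim_{i,j}\dist(y,\Z)^{-2-j}
\]
locally uniformly in $l$, such that for $c\in\I^r$ and $h,k\in H^r$
\begin{equation}\label{eq:G}
G_c(h,k)=a(l,0)\int\ip{h,k}\rho\,d\theta+Q_c(D_sh,D_sk).
\end{equation}
Here, with $M_yu(\theta)=\int_0^1u(\theta+ty)\,dt$,
\begin{align*}
Q_c(f,g)&=\iint\ip{\delta_yf,\delta_yg}\,K_c(\theta,y)\,\frac{d\theta\,dy}{y^2},\\
K_c(\theta,y)&=\rho(\theta)\rho(\theta+y)\,y^2\kappa\big(l,yM_y\rho(\theta)\big).
\end{align*}
\end{lemma}

\section{Geodesic distance}\label{sec:dist}

\begin{theorem}\label{thm:dist}
Let $q\ge0$.
\begin{enumerate}
\item[(i)] If $q\le\frac12$, then $\dist_{G^q}(c_0,c_1)=0$ whenever $c_0$ and $c_1$ lie in the same connected component of $\Imm$. Hence the distance vanishes on each component of $B_i$.
\item[(ii)] If $q>\frac12$, then the distance on $B_i$ separates points.
\end{enumerate}
\end{theorem}

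For $q\le\frac12$ we have $G^q\le2G^{1/2}$, so (i) reduces to $q=\frac12$. We first work in the flat cylinder $Z=\cir\times[0,1]$. A \emph{graph} is a smooth curve $\gamma=(X,Y):\cir\to Z$ with $X\in\Diff(\cir)$. The \emph{cost} of a path of graphs is its $G^{1/2}$-length, computed with the arc length of $Z$.

\begin{lemma}\label{lem:straight}
Suppose that two graphs of length at most $L$ differ in one coordinate only. Let $u_0,u_1$ be real-valued lifts of that coordinate, and assume that
\[
u_0'u_1'\ge0,\qquad|u_1-u_0|\le m,\qquad\int(|u_0'|+|u_1'|)\,d\theta\le V.
\]
Then linear interpolation between the graphs has cost $\lesssim mL^{1/2}+(m^2LV)^{1/4}$.
\end{lemma}

\begin{proof}
The intermediate curves are graphs of length at most $L$. The nonzero component of the velocity is $h=u_1-u_0$, so $\|h\|_{L^2(ds)}^2\le m^2L$. With $u_t=(1-t)u_0+tu_1$, the sign condition gives $|h'|\le|u_t'|/\min(t,1-t)$. Hence $\|D_sh\|_{L^2(ds)}^2\le V/\min(t,1-t)$. Apply \eqref{eq:norms} and \eqref{eq:interp}, and integrate in $t$.
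\end{proof}

\begin{lemma}\label{lem:cyl}
The graphs $\theta\mapsto(\theta,0)$ and $\theta\mapsto(\theta,1)$ are joined by paths of graphs of arbitrarily small cost.
\end{lemma}

\begin{proof}
Fix an integer $N\ge1$ and let $Y_0(\theta)=\sin^2(\pi N\theta)$. The transformation
\[
(X,Y)\mapsto\big(X(\cdot+\tfrac1{2N})-\tfrac1{2N},\ 1-Y(\cdot+\tfrac1{2N})\big)
\]
preserves cost, fixes $(\theta,Y_0)$, and maps $(\theta,0)$ to $(\theta,1)$. So it suffices to join $(\theta,Y_0)$ to $(\theta,0)$ at cost $O(N^{-1/4})$.

Put $\eps=1/(4N)$. Take $\chi$ from Lemma~\ref{lem:sob}(iv) with $\|\chi\|_{H^{1/2}(\R)}\le N^{-2}$. The set $\{Y_0>\eps\}$ consists of $N$ arcs $I_j$, each compactly contained in $(\frac jN,\frac{j+1}N)$. Let $\theta_j$ be the midpoint of $I_j$. For $\omega\in(0,1)$, to be chosen below, take $X\in\Diff(\cir)$ that fixes every $j/N$ and maps each $I_j$ to an arc of length at most $\omega$.

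\emph{Step 1: narrow the teeth.} Interpolate linearly from $(\theta,Y_0)$ to $(X,Y_0)$. By Lemma~\ref{lem:straight} with $m=1/N$, $L=1+2N$ and $V=2$, the cost is $O(N^{-1/4})$, uniformly in $\omega$.

\emph{Step 2: retract the teeth.} For $0\le t\le1-2\eps$, let $\varphi_t$ be the flow on $\R$ defined by
\[
\partial_t\varphi_t=-\chi(1-t-\varphi_t),\qquad\varphi_0=\mathrm{id}.
\]
It fixes $(-\infty,\eps]$ pointwise, and $\varphi_t(1)=1-t$. Consider the graphs $(X,Y_t)$ with $Y_t=\varphi_t\circ Y_0$. Their lengths lie in $[1,1+2N]$. The velocity is vertical, equals $-\chi(1-t-Y_t)$, and vanishes outside the arcs $I_j$.

Fix $t$, and let $s$ be signed arc length on $I_j$ measured from $\theta_j$. On each half of $I_j$ the function $Y_t$ is monotone between $\eps$ and $1-t$. Therefore
\[
1-t-Y_t\le|s|\le1-t-Y_t+\omega ,
\]
and each half has length at least $\eps$. Let $\chi_j$ equal $\chi(s)$ on $I_j$ and $0$ elsewhere.

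The curve has length $l\ge4\eps$. So for $|s|\le\eps$ and $|s'|\le l/2$, the distance along the curve between the points $s$ and $s'$ is at least $|s-s'|/3$. Thus \eqref{eq:intrinsic} and \eqref{eq:norms} give $\|\chi_j\|_{G^{1/2}}\lesssim\|\chi\|_{H^{1/2}(\R)}\le N^{-2}$.

The remainder $e=\chi(1-t-Y_t)-\sum_j\chi_j$ satisfies $|e|\le\omega\|\chi'\|_\infty$ and $|D_se|\le2\|\chi'\|_\infty$. By \eqref{eq:interp}, this step has cost
\[
\lesssim N^{-1}+N^{1/2}\|\chi'\|_\infty\,\omega^{1/2}.
\]
Choose $\omega$ so small that this is $O(N^{-1})$.

\emph{Step 3: flatten.} The function $Y_{1-2\eps}$ takes values in $[0,2\eps]$ and has total variation $4N\eps=1$. Interpolate linearly to $(X,0)$, and then to $(\theta,0)$. By Lemma~\ref{lem:straight}, each of these moves costs $O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
(i) We first claim that the two boundary curves of a smooth immersion $C:Z\to\R^d$ are at distance zero. Let $\gamma(t)$ be a path of graphs and put $c=C\circ\gamma$. The arc length elements of $c$ and $\gamma$ are comparable, with constants depending only on $C$. Moreover $c_t=(dC\circ\gamma)\gamma_t$, and $dC$ is bounded and Lipschitz. Hence
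\[
|c_t(\theta)-c_t(\theta')|\lesssim|\gamma_t(\theta)-\gamma_t(\theta')|+\min\{1,d_\gamma(\theta,\theta')\}\,|\gamma_t(\theta)|.
\]
Since $\int\min\{1,d_\gamma\}^2d_\gamma^{-2}\,ds'\le4$, formulas \eqref{eq:intrinsic} and \eqref{eq:norms} show that the length of $c$ is at most a constant times the cost of $\gamma$. The constant does not depend on the path, so the claim follows from Lemma~\ref{lem:cyl}.

Now let $c_0\in\Imm$. There is a smooth vector field $\nu$ along $c_0$ that is nowhere parallel to the tangent. For $d=2$ take the unit normal. For $d\ge3$ take a constant unit vector outside the null set $\pm v(\cir)$. Put $c_*=c_0+\eps\nu$ with $\eps>0$ small. The map
\[
(x,y)\mapsto(1-y)c(x)+y\,c_*(x)
\]
is an immersion of $Z$ for $c=c_0$, and hence for every smooth $c$ that is $C^1$-close to $c_0$. All these curves are at distance zero from $c_*$, and so from $c_0$. The classes of the equivalence relation $\dist_{G^{1/2}}=0$ are therefore open, which proves (i).

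(ii) By \cite[Theorem 3.1]{BHM},
\[
\dist_{G^q}(c_0,c_1)\gtrsim\min\{\|c_0-c_1\|_\infty,D\}\min\{D^{1/2},1\},
\]
where $D$ is the larger of the diameters of the two images. So if two shapes are at distance zero, then $c_1\circ\varphi_n\to c_0$ uniformly for some $\varphi_n\in\Diff(\cir)$. By Helly's theorem, suitable lifts converge pointwise along a subsequence to a nondecreasing $\varphi$. It satisfies $\varphi(\theta+1)=\varphi(\theta)+1$ and $c_0=c_1\circ\varphi$.

Suppose that $\varphi$ jumps over an open interval $J$ at $\theta_0$. Then $\varphi_n^{-1}(z)\to\theta_0$ for every $z\in J$, so $c_1\equiv c_0(\theta_0)$ on $J$. This is impossible for an immersion, so $\varphi$ is continuous. It is then smooth because $c_1$ is locally an embedding, and $\varphi'>0$ because $c_0$ is an immersion. The two shapes coincide.
\end{proof}

\section{Completeness properties}\label{sec:compl}

For a metric of order $3/2$, define the positive continuous function
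\[
\mu(l)=\min_{n\ge1}\frac{\sqrt{a(l,n)}}{2\pi n}.
\]

\begin{theorem}\label{thm:main}
Let $G$ have order $3/2$, and let $\frac32<r\le\infty$.
\begin{enumerate}
\item The geodesic equation of $G$ is locally well-posed on $\I^r$, with a smooth spray. The maximal interval of existence for given initial data does not depend on $r$.
\item Let $c$ be a geodesic on $[0,T)$ with $T<\infty$. If $l_{c(t)}$ stays in a compact subset of $(0,\infty)$, then $c$ extends beyond $T$.
\item If $\int_0^1\mu\,dl=\int_1^\infty\mu\,dl=\infty$, then $(\I^r,G)$ is geodesically complete. In particular, $(\I^r,G^{3/2})$ is geodesically complete.
\item Let $\mathcal M$ be the completion of a component of $(\Imm,\dist_{G^{3/2}})$. The map $c\mapsto c\circ\psi_c^{-1}$ extends to a continuous map $\mathcal M\to C^0(\cir,\R^d)$. The points of $\mathcal M$ whose image lies in $H^{3/2}$ form a meagre set.
\end{enumerate}
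\end{theorem}

\begin{remark}
All three examples in Section~\ref{sec:prelim} satisfy $\mu(l)\gtrsim1/l$, so (3) applies to them. The condition in (3) is also necessary when $\mu(l)^2\simeq a(l,1)$, for instance when $a(l,n)=\lambda(l)a_0(n)$. Indeed, the circles $R(\cos2\pi\theta,\sin2\pi\theta,0,\dots,0)$ form the fixed set of a group of linear isometries. They are therefore totally geodesic, and their induced metric is $a(l,1)\,dl^2/4\pi^2$.
\end{remark}

We begin with the geodesic equation at low regularity. In the next three lemmas,
\[
r=1+\sigma\in(\tfrac32,2).
\]
For a direction $k$, put
\[
\beta_k=\ip{D_sk,v},\qquad\bar\beta_k=\int\beta_k\,\rho\,d\theta,\qquad\rho_k=(\beta_k-\bar\beta_k)\rho .
\]
The derivatives with respect to $c$ in the direction $k$ are
\begin{equation}\label{eq:var}
\begin{gathered}
D_k|c_\theta|=\beta_k|c_\theta|,\qquad D_kl=l\bar\beta_k,\qquad D_k\rho=\rho_k,\\
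D_kv=D_sk-\beta_kv,\qquad D_k(D_sh)=-\beta_kD_sh .
\end{gathered}
\end{equation}
The geodesic equation is the Euler--Lagrange equation of the energy:
\begin{equation}\label{eq:geo}
G_c(c_{tt},k)=F_c(c_t;k)\qquad\text{for all }k\in H^r,
\end{equation}
where
\[
F_c(h;k):=\tfrac12(D_kG)_c(h,h)-(D_hG)_c(h,k).
\]
Taking $k=c_t$ shows that $G_c(c_t,c_t)$ is conserved.

\begin{lemma}\label{lem:spray}
The metric $G$ is smooth on $\I^r$. There is a smooth map $\Gamma:\I^r\times H^r\to H^r$, quadratic in its second argument, such that \eqref{eq:geo} is equivalent to $c_{tt}=\Gamma(c,c_t)$. It commutes with reparametrizations of class $H^r$.
\end{lemma}

\begin{proof}
\emph{The kernel.} Put $\Phi(l,y,z)=y^2\kappa(l,yz)$, so that
\[
K_c=\rho(\theta)\rho(\theta+y)\,\Phi(l,y,M_y\rho).
\]
We have $\min\rho\le M_y\rho\le\max\rho$. Since $\int\rho=1$, we also have $|y|M_y\rho\le1-\frac12\min\rho$. Thus $\dist(yM_y\rho,\Z)\simeq|y|$, locally uniformly in $c$. By Lemma~\ref{lem:kernel}, each derivative of $\Phi$ in $(l,z)$ is bounded at these points, uniformly in $(\theta,y)$ and locally uniformly in $c$.

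By Taylor's formula, $c\mapsto K_c$ is therefore smooth from $\I^r$ to $L^\infty(d\theta\,dy)$. Its derivative is
\begin{equation}\label{eq:DK}
D_kK_c=K_c^0\,\bar\beta_k+K_c^1\,\rho_k(\theta)+K_c^2\,\rho_k(\theta+y)+K_c^3\,M_y\rho_k(\theta),
\end{equation}
and each coefficient $K_c^i$ is again a smooth function of $c$ with values in $L^\infty$.

\emph{The metric.} By Lemma~\ref{lem:sob}(i), $Q_c$ is a bounded bilinear form on $H^\sigma\times H^{1-\sigma}$ that depends smoothly on $c$. So \eqref{eq:G} defines a smooth family of bounded operators
\[
A_c:H^{1+\sigma}\to(H^{2-\sigma})^*,\qquad A_ch=G_c(h,\cdot).
\]
In particular, $G$ is smooth on $\I^r$. If $c$ has constant speed, $A_c$ is the elliptic multiplier $a(l,n):H^{1+\sigma}\to H^{\sigma-2}$, which is an isomorphism. The same follows for every $c$, because composition with $\psi_c$ is an automorphism of $H^{1+\sigma}$ and of $H^{2-\sigma}$.

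\emph{The right-hand side.} Let $Q'_{c,k}$ be defined like $Q_c$, with $D_kK_c$ in place of $K_c$. Write $w=D_sh$ and $g=D_sk$. Differentiating \eqref{eq:G} by means of \eqref{eq:var} gives
\begin{equation}\label{eq:F}
\begin{split}
F_c(h;k)={}&\tfrac12L_c(k;h,h)-L_c(h;h,k)+\tfrac12Q'_{c,k}(w,w)-Q'_{c,h}(w,g)\\
&-Q_c(w,\beta_kw)+Q_c(w,\beta_hg)+Q_c(\beta_hw,g),
\end{split}
\end{equation}
where
\[
L_c(k;h,h')=\int\ip{h,h'}\big(l\,\partial_la(l,0)\,\bar\beta_k\,\rho+a(l,0)\,\rho_k\big)\,d\theta .
\]
We check that each term extends to $k\in H^{2-\sigma}$, that is, to $g\in H^{1-\sigma}$. This is clear for the terms $L_c$. It holds for the last three terms because $H^\sigma$ multiplies $H^{1-\sigma}$.

For the other two terms, note that translations and $M_y$ have norm at most one on each $L^m$. So \eqref{eq:DK} gives $\sup_y\|D_kK_c(\cdot,y)\|_{L^m}\lesssim\|D_sk\|_{L^m}$ for $1\le m\le\infty$. Take $m=p'$ and $m=\infty$, and use Lemma~\ref{lem:sob}(ii) and (i) respectively. This yields
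\begin{equation}\label{eq:Qprime}
\begin{split}
|Q'_{c,k}(w,w)|&\lesssim\|g\|_{L^{p'}}[w]_{1/2}[w]_\sigma,\\
|Q'_{c,h}(w,g)|&\lesssim\|w\|_\infty[w]_\sigma[g]_{1-\sigma}.
\end{split}
\end{equation}
Every term of \eqref{eq:F} is thus a bounded multilinear expression in $k$ and in quantities that depend smoothly on $(c,h)$. Hence $(c,h)\mapsto F_c(h;\cdot)$ is smooth with values in $(H^{2-\sigma})^*$, and we set
\[
\Gamma(c,h)=A_c^{-1}F_c(h;\cdot).
\]
A reparametrization of class $H^r$ is a linear automorphism of $H^r$ that preserves $G$. It therefore preserves \eqref{eq:geo} and commutes with $\Gamma$.
\end{proof}

The central estimate is linear in the $H^\sigma$-seminorms of $v$ and $D_sh$.

\begin{lemma}\label{lem:tame}
Let $J\subset(0,\infty)$ be compact and $E>0$. Suppose that $c\in\I^r$ and $h\in H^r$ satisfy $l_c\in J$ and $G_c(h,h)\le E$. Put $w=D_sh$ and $X=1+[v]_{\sigma,c}+[w]_{\sigma,c}$. Then
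\[
[D_s\Gamma(c,h)]_{\sigma,c}\lesssim(1+\|w\|_\infty^2)X,\qquad\|w\|_\infty^2\lesssim\log(2+X),
\]
with constants depending only on $a$, $d$, $\sigma$, $J$ and $E$.
\end{lemma}

\begin{proof}
All quantities are invariant under reparametrization, so assume that $c$ has constant speed. Then $\rho=1$. The kernels $K_c,K_c^i$ and the norm of $A_c^{-1}$ are bounded in terms of $J$, and so are the constants in \eqref{eq:Qprime}. The energy bound gives $\|h\|_{H^{3/2}}\lesssim1$. In particular,
\[
\|h\|_\infty+\|w\|_{L^2}+[w]_{1/2}\lesssim1 .
\]
Since $w$ has mean zero, the second assertion follows from Lemma~\ref{lem:sob}(iii).

For the first assertion, it suffices to bound \eqref{eq:F} by $(1+\|w\|_\infty^2)X$ when $\|k\|_{H^{2-\sigma}}\le1$. For such $k$ we have $\|k\|_\infty+[g]_{1-\sigma}+\|g\|_{L^{p'}}\lesssim1$. The terms $L_c$ are then $O(1)$. By \eqref{eq:Qprime}, the terms $Q'$ are $O((1+\|w\|_\infty)X)$. By Lemma~\ref{lem:sob}(i), \eqref{eq:leibniz} and $|v|=1$,
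\[
|Q_c(\beta_hw,g)|\lesssim[\beta_hw]_\sigma\lesssim\|w\|_\infty[w]_\sigma+\|w\|_\infty^2[v]_\sigma .
\]
The two remaining terms have the form $Q_c(w,Bg)$, where $B$ is one of the matrices $wv^{T}$ and $\ip{w,v}\mathrm{Id}$. In both cases
\[
\|B\|_\infty\lesssim\|w\|_\infty,\qquad[B]_\sigma\lesssim[w]_\sigma+\|w\|_\infty[v]_\sigma .
\]
Write $\delta_y(Bg)=B(\cdot+y)\,\delta_yg+(\delta_yB)\,g$. Apply Lemma~\ref{lem:sob}(i) to the first summand, and H\"older's inequality with Lemma~\ref{lem:sob}(ii) to the second. We obtain
\[
|Q_c(w,Bg)|\lesssim\|B\|_\infty[w]_\sigma[g]_{1-\sigma}+[w]_{1/2}[B]_\sigma\|g\|_{L^{p'}}\lesssim(1+\|w\|_\infty)X.
\]
In the last step it is essential that $[B]_\sigma$ is multiplied by $[w]_{1/2}$, which the energy controls.
\end{proof}

\begin{lemma}\label{lem:continue}
Assertion (2) of Theorem~\ref{thm:main} holds for $\frac32<r<2$.
\end{lemma}

\begin{proof}
Put $h=c_t$, $w=D_sh$ and $\beta=\ip{w,v}$. The energy is conserved, so Lemma~\ref{lem:tame} applies on $[0,T)$ with fixed constants. By \eqref{eq:var},
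\[
v_t=w-\beta v,\qquad w_t=D_s\Gamma(c,h)-\beta w,\qquad|\partial_t\log\rho|\le2\|w\|_\infty .
\]
The seminorm $[f]_{\sigma,c}^2$ is the integral of $|f(\theta)-f(\theta')|^2$ against the weight $\rho(\theta)\rho(\theta')(d_c/l)^{-1-2\sigma}$. Here $d_c/l$ is the smaller of the integrals of $\rho$ over the two arcs from $\theta$ to $\theta'$. The logarithm of the weight therefore changes at a rate $O(\|w\|_\infty)$. It follows that, for $f\in C^1([0,T),H^\sigma)$, the function $[f]_{\sigma,c}$ is locally Lipschitz in $t$, and almost everywhere
\[
\frac d{dt}[f]_{\sigma,c}\le C\|w\|_\infty[f]_{\sigma,c}+[f_t]_{\sigma,c}.
\]
Apply this to $v$ and $w$. With $X=1+[v]_{\sigma,c}+[w]_{\sigma,c}$, inequality \eqref{eq:leibniz} and Lemma~\ref{lem:tame} give
\[
X'\lesssim(1+\|w\|_\infty^2)X\lesssim X\log(2+X).
\]
Hence $X$ and $\|w\|_\infty$ are bounded on $[0,T)$.

We now return to the given parametrization. Since $\partial_t\log|c_\theta|=\beta$ is bounded, $|c_\theta|$ is bounded above and below. So $[\,\cdot\,]_{\sigma,c}\simeq[\,\cdot\,]_\sigma$ uniformly in $t$, and $v$, $w$ and $\beta$ are bounded in $H^\sigma$. Integration in time bounds $\log|c_\theta|$, and hence $|c_\theta|$, in $H^\sigma$. Thus $h_\theta=|c_\theta|w$ is bounded in $H^\sigma$. The energy bounds $\|h\|_\infty$, so $h$ is bounded in $H^r$.

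Consequently $c(t)$ converges in $H^r$ as $t\to T$, and the limit is an immersion. The quadratic maps $\Gamma(c,\cdot)$ are uniformly bounded for $c$ in the compact set $c([0,T])$. So $c_{tt}$ is bounded, and $c_t$ also converges in $H^r$. The local existence theorem for the smooth equation $c_{tt}=\Gamma(c,c_t)$ extends the solution beyond $T$.
\end{proof}

The last lemma shows that no such control is available along arbitrary short paths. Its proof makes a small oscillation and then amplifies it, at almost no cost, by a Lorentz boost of the null vector $(|c_\theta|,c_\theta)$.

\begin{lemma}\label{lem:boost}
The function $c\mapsto[D_sc]_{1/2,c}$ is unbounded on every ball in $(\Imm,\dist_{G^{3/2}})$.
\end{lemma}

\begin{proof}
Let the ball have centre $c_0$ and radius $\eps$. By invariance, assume that $c_0$ has constant speed $l$. Let $e_1$ be its unit tangent at $\theta=0$, and let $e_2\perp e_1$ be a unit vector. Choose $f\in C_c^\infty((-1,1))$ with $|f'|\le1$ such that
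\[
M=\int_{-1}^1\int_{-1}^1\frac{|f'(x)-f'(x')|^2}{|x-x'|^2}\,dx\,dx'
\]
is as large as we please; a cut-off rapid oscillation will do. We shall choose, in this order, an amplitude $\eta\le\frac12$, a bump function $\chi$, and a small width $\omega$.

\emph{Step 1: a small oscillation.} Consider the path
\[
c_0(\theta)+t\,\eta\,l\,\omega f(\theta/\omega)\,e_2,\qquad 0\le t\le1,\quad|\theta|\le\tfrac12 .
\]
The speed of these curves lies in $[l/2,3l/2]$. The velocity $h$ is $O(\eta)$. The function $D_sh$ is $O(\eta)$, is supported in $[-\omega,\omega]$, and has derivative $O(\eta/\omega)$. These constants depend only on $f$ and $c_0$. By \eqref{eq:norms} and \eqref{eq:interp}, the path has length $O(\eta)$, uniformly in $\omega$. Fix $\eta$ so that the length is less than $\eps/2$, and call the endpoint $c_1$.

\emph{Step 2: amplification.} Take $\chi$ from Lemma~\ref{lem:sob}(iv), supported in $(-\frac14,\frac14)$. On $[0,T]$, with $T=\log(1/\eta)$, solve
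\[
u_t=-(\chi-\bar\chi)\,|u|\,e_1,\qquad\bar\chi(t)=\frac{\int\chi|u|\,d\theta}{\int|u|\,d\theta},\qquad u(0)=\partial_\theta c_1 .
\]
Since $|u_t|\le|u|$, this ordinary differential equation in $C^0$ has a solution on $[0,T]$ with $\eta l/2\le|u|\le3l/(2\eta)$. The solution is smooth, by smooth dependence on the parameter $\theta$, and it has mean zero. Hence $c(t,\theta)=c_1(0)+\int_0^\theta u$ is a path in $\Imm$. It satisfies
\[
D_sc_t=-(\chi-\bar\chi)e_1,\qquad|c_t|\le2\int\chi|u|\,d\theta .
\]
By \eqref{eq:norms}, both the length of this path and $\sup_t\bar\chi$ are at most $C(\eta,l)\|\chi\|_{H^{1/2}(\R)}$, uniformly in $\omega$. Fix $\chi$ so that the length is less than $\eps/2$ and
\[
\tau:=\int_0^T(1-\bar\chi)\,dt\in[T-1,T].
\]
Then $c(T)$ lies in the given ball.

\emph{Step 3: the limit $\omega\to0$.} For small $\omega$ we have $\chi=1$ on $[-\omega,\omega]$. On this interval $\ip{u,e_2}$ is constant in time, and $P_\pm=|u|\pm\ip{u,e_1}$ satisfy $\partial_tP_\pm=\mp(1-\bar\chi)P_\pm$. Therefore
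\[
|u(T)|=\tfrac12\big(e^{-\tau}P_+(0)+e^{\tau}P_-(0)\big).
\]
Let $\omega\to0$ along a sequence for which $e^{-\tau}/\eta$ converges, say to $\lambda\in[1,3]$. For $|x|\le1$ write
\[
z=f'(x),\qquad S=\sqrt{1+\eta^2z^2},\qquad b=\lambda(1+S).
\]
We have $u(0,\omega x)\to l(e_1+\eta ze_2)$ uniformly in $x$. Using $S-1=\eta^2z^2/(S+1)$, we find that, uniformly in $x$,
\[
|u(T,\omega x)|\to\frac{l\eta}2\Big(b+\frac{z^2}b\Big),\qquad\ip{v(T,\omega x),e_2}\to\frac{2(z/b)}{1+(z/b)^2}.
\]
The first limit is comparable to $l\eta$, with absolute constants. Also $|z/b|\le\frac12$ and $\frac d{dz}(z/b)=1/(\lambda S(1+S))$. So the derivative in $z$ of the second limit is bounded below by a positive absolute constant.

Restrict the integral \eqref{eq:intrinsic}, with $\alpha=\frac12$, to $[-\omega,\omega]^2$, and substitute $\theta=\omega x$. Fatou's lemma gives $\liminf\,[v(T)]_{1/2,c(T)}^2\gtrsim M$, with an absolute constant. Since $M$ is arbitrary, the lemma follows.
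\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) and (2). For $\frac32<r<2$, local well-posedness follows from Lemma~\ref{lem:spray} and the Picard--Lindel\"of theorem, and (2) is Lemma~\ref{lem:continue}.

Now fix $r_0\in(\frac32,2)$ and let $r>r_0$ be finite. The map $\Gamma$ and the exponential map of $\I^{r_0}$ are smooth and commute with rotations of $\cir$, and their domains are open and rotation invariant. By Lemma~\ref{lem:noloss}, both restrict to smooth maps on $H^r$. For initial data $(c_0,h_0)$ in $H^r$, the geodesic $c(t)=\exp_{c_0}(th_0)$ is thus a smooth path in $\I^r$ on its whole interval of existence in $\I^{r_0}$. It depends smoothly on the data, and uniqueness is inherited from $\I^{r_0}$. This proves (1) and (2) for all finite $r$. The case $r=\infty$ follows by intersecting over $r$.

(3) Along any path, with $h=c_t$,
\begin{equation}\label{eq:length}
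\Big|\frac d{dt}l_c\Big|\le\int|D_sh|\,ds\le\|\partial_\theta(h\circ\psi_c^{-1})\|_{L^2}\le\frac{\|h\|_{G_c}}{\mu(l_c)} .
\end{equation}
On a geodesic $\|h\|_{G_c}$ is constant, so $\int_1^{l_{c(t)}}\mu\,dl$ is Lipschitz in $t$. By the hypothesis on $\mu$, the length stays in a compact subset of $(0,\infty)$ on bounded time intervals. Now (2) and time reversal give completeness. For $G^{3/2}$ we have $\mu(l)\ge1/(2\pi l)$, so the hypothesis holds.

(4) By \eqref{eq:length}, $\log l_c$ is Lipschitz for $\dist_{G^{3/2}}$. Write $\gamma_c=c\circ\psi_c^{-1}$. Along a path with velocity $h$,
\[
(\partial_t\gamma_c)\circ\psi_c=h-l\,v\,\partial_t\psi_c,\qquad l\,|\partial_t\psi_c|\le2\int|D_sh|\,ds .
\]
Thus $\|\partial_t\gamma_c\|_\infty\lesssim\|h\|_{G^{3/2}_c}$ on bounded sets. Almost minimizing paths between points of a bounded set stay in a larger bounded set. So $c\mapsto\gamma_c\in C^0$ is Lipschitz on bounded sets, and it extends continuously to $\mathcal M$.

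The $H^{3/2}$-norm is lower semicontinuous under uniform convergence. Hence the sets
\[
\{c\in\mathcal M:\|\gamma_c\|_{H^{3/2}}\le m\},\qquad m=1,2,\dots,
\]
are closed. Smooth curves are dense in $\mathcal M$, and they satisfy $\|\gamma_c\|_{H^{3/2}}\gtrsim l_c\,[D_sc]_{1/2,c}$. Since $l_c$ is bounded below on balls, Lemma~\ref{lem:boost} shows that these sets have empty interior. Their union is therefore meagre, and by Baire's theorem its complement is dense.
\end{proof}

\appendix
\section{Estimates in fractional Sobolev spaces}

\begin{proof}[Proof of Lemma~\ref{lem:sob}]
(i) Write $y^{-2}=|y|^{-\frac12-\sigma}\,|y|^{-\frac12-(1-\sigma)}$ and apply the Cauchy--Schwarz inequality.

(ii) We have $1/p=(1-\sigma)+\frac12$, and $\delta_yf$ has mean zero. By the H\"older and Sobolev inequalities,
\[
\big\||\delta_yf|\,|\delta_yg|\big\|_{L^p}\le\|\delta_yf\|_{L^{1/(1-\sigma)}}\|\delta_yg\|_{L^2}\lesssim[\delta_yf]_{\sigma-1/2}\,\|\delta_yg\|_{L^2}.
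\]
Split $y^{-2}$ as in (i). It remains to note that, by Plancherel's theorem,
\[
\int[\delta_yf]_{\sigma-1/2}^2\,\frac{dy}{|y|^{1+2(1-\sigma)}}\simeq\sum_n|n|^{2\sigma-1}|n|^{2(1-\sigma)}|\hat f(n)|^2\simeq[f]_{1/2}^2 .
\]

(iii) Splitting the Fourier series at $|n|=N\ge2$ gives
\[
\|f\|_\infty\lesssim[f]_{1/2}\sqrt{\log N}+N^{1/2-\sigma}[f]_\sigma .
\]
Take $N=(2+[f]_\sigma)^{1/(\sigma-1/2)}$.

(iv) Fix an even $\chi_0\in C_c^\infty((-\eps,\eps),[0,1])$ that equals $1$ near $0$. Put $\chi(x)=\frac1m\sum_{j=1}^m\chi_0(2^jx)$. By Plancherel's theorem, the $\dot H^{1/2}(\R)$ inner product of $\chi_0(2^i\cdot)$ and $\chi_0(2^j\cdot)$ is $O(2^{-|i-j|})$. Also $\|\chi\|_{L^2}=O(1/m)$. Hence $\|\chi\|_{H^{1/2}(\R)}^2=O(1/m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noloss}]
By iteration we may assume that $\alpha=r'-r<1$. For each fixed $y_0\in(0,\frac12]$,
\[
\|f\|_{H^{r'}}^2\simeq\|f\|_{H^r}^2+\int_{|y|<y_0}\frac{\|\delta_yf\|_{H^r}^2}{|y|^{1+2\alpha}}\,dy .
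\]
Let $f_0\in O\cap H^{r'}$. Choose an $H^r$-ball $B(f_0,2\eta)\subset O$ on which $\Phi$ is Lipschitz. Choose $y_0$ so that $\|\delta_yf_0\|_{H^r}<\eta$ for $|y|<y_0$. For $f\in B(f_0,\eta)$ and $|y|<y_0$, the function $f(\cdot+y)$ lies in $B(f_0,2\eta)$. Therefore
\[
\|\delta_y\Phi(f)\|_{H^r}=\|\Phi(f(\cdot+y))-\Phi(f)\|_{H^r}\lesssim\|\delta_yf\|_{H^r}.
\]
So $\Phi$ maps $O\cap H^{r'}$ into $H^{r'}$, and is locally bounded there.

Apply this conclusion to the equivariant maps $(f,g_1,\dots,g_j)\mapsto D^j\Phi(f)(g_1,\dots,g_j)$ near $(f_0,0,\dots,0)$. It shows that each $D^j\Phi(f)$ is a bounded multilinear map on $H^{r'}$, locally uniformly in $f$. Taylor's formula holds in $H^r$, and these bounds control its integral remainder in $H^{r'}$, because closed $H^{r'}$-balls are closed and convex in $H^r$. Hence $\Phi$ is smooth on $O\cap H^{r'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
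Let $\zeta$ be smooth and even, with $\zeta=0$ on $[-\frac12,\frac12]$ and $\zeta=1$ outside $(-1,1)$. Put
\[
b(l,\xi)=\zeta(\xi)\,l^2\,\frac{a(l,\xi)-a(l,0)}{(2\pi\xi)^2}.
\]
This is an even symbol of order one with $b(l,0)=0$. Let $f=(D_sh)\circ\psi_c^{-1}$ and $g=(D_sk)\circ\psi_c^{-1}$. Then
\[
G_c(h,k)=a(l,0)\int\ip{h,k}\rho\,d\theta+\sum_nb(l,n)\ip{\hat f(n),\hat g(n)} .
\]
Use an even dyadic partition of unity to write $b=\sum_{m\ge0}b_m$, with $b_m$ supported where $|\xi|\simeq2^m$. Put $\kappa_m(l,y)=-\frac12\sum_nb_m(l,n)e^{2\pi iny}$. Poisson summation and integration by parts give, for $|y|\le\frac12$,
\[
|\partial_l^i\partial_y^j\kappa_m(l,y)|\lesssim2^{m(2+j)}(1+2^m|y|)^{-3-j}.
\]
So the periodic function $\kappa=\sum_m\kappa_m$ satisfies the stated bounds, and $\sum_m|\kappa_m|\lesssim y^{-2}$.

Since $b_m$ is even and vanishes at $0$, we have $b_m(l,n)=\int|e^{2\pi iny}-1|^2\kappa_m\,dy$. By dominated convergence, the same identity holds for $b$ and $\kappa$. Plancherel's theorem now gives
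\[
\sum_nb(l,n)\ip{\hat f(n),\hat g(n)}=\iint\ip{f(x')-f(x),g(x')-g(x)}\,\kappa(l,x'-x)\,dx\,dx'.
\]
Substitute $x=\psi_c(\theta)$ and $x'=\psi_c(\theta+y)$. Then $x'-x=yM_y\rho(\theta)$, and \eqref{eq:G} follows.
\end{proof}

\end{document}
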